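\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{conv}[lemma]{Convention}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\trans}{trans}
\DeclareMathOperator{\Bow}{Bow}

\begin{document}

\title{Metric relative hyperbolicity via sparse chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Sisto's theorem that relative hyperbolicity of a geodesic space can be characterized by geodesic triangles, by the Bowditch space, by the coned-off space, or by the relative Rips condition.

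The main tool is a relative Guessing Geodesics Lemma with no hypothesis on subpaths. It follows from one estimate, obtained by summing a convergent series, which applies simultaneously to paths in the space, in its Bowditch space and in its coned-off space.
\end{abstract}

\maketitle

\section{Introduction}

Relatively hyperbolic groups can be defined by attaching horoballs to the peripheral cosets \cite{Gr,Bo2,GM}, by coning these cosets off \cite{Fa}, or through the geometry of the Cayley graph alone \cite{DS,Dr}. Sisto \cite[Theorem 1.1]{Si1} showed that the three approaches agree for arbitrary geodesic spaces, where there is no group action and no local finiteness. The purpose of this paper is to give a simpler proof.

As in \cite{Si1}, the reference definition is Dru\c{t}u's, which concerns triangles with almost-geodesic sides. Condition (RH0) is its restriction to geodesic triangles. Condition (RH1) says that some Bowditch space is hyperbolic, and (RH2) that some coned-off space is hyperbolic and has the BCP property. Condition (RH3) is a Rips condition for the transient points of geodesics. All of them are recalled in Sections \ref{sec:def} and \ref{sec:char}.

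\begin{thm}\label{main}
For a geodesic metric space $X$ and a collection $\calP$ of nonempty subsets, each of (RH0), (RH1), (RH2), (RH3) is equivalent to hyperbolicity of $X$ relative to $\calP$.

When these conditions hold, every coned-off space is hyperbolic and has the BCP property. A Bowditch space is then hyperbolic if and only if its approximation graphs are uniformly proper, and this is the case for any choice of nets once the edge length is large enough.
\end{thm}

The statement differs from the original in two respects. Uniform coarse connectedness of the members of $\calP$ is not assumed, since it is a consequence. Also, it is asserted in \cite{Si1} that \emph{each} Bowditch space is hyperbolic. This tacitly requires uniformly proper approximation graphs, and is false otherwise (Remark \ref{comb}).

Like the original proof, ours goes through a criterion for guessing geodesics, Theorem \ref{guess}. Informally, it reads as follows.

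\medskip
\noindent{\bf Guessing Geodesics Lemma:} \emph{Suppose that distinct members of $\calP$ have bounded coarse intersections. For all $x,y$, let $T(x,y)$ be a set in which one can travel from $x$ to $y$ by short steps and by jumps along members of $\calP$. If these sets form thin triangles, and $T(x,y)$ is close to $\{x,y\}$ whenever $(x,y)$ is a single step or jump, then $X$ is hyperbolic relative to $\calP$. Moreover, $T(x,y)$ is close to the transient set of any almost-geodesic from $x$ to $y$.}
\medskip

This contains \cite[Theorem 4.2]{Si1}, and dispenses with its requirement that the guesses be compatible with taking subpaths. For hyperbolic spaces the criterion goes back to \cite{Bo1}, and the version without that requirement is due to Masur--Schleimer \cite{MSc} and Bowditch \cite{Bo3}.

The simplification comes from Lemma \ref{key}. Call a sequence of steps and jumps \emph{sparse} if the number of its terms in a ball grows at most linearly with the radius. The lemma says that $T(x,y)$ is close to every sparse sequence from $x$ to $y$. To prove it, one notes that $d(p,T(x,y))$ satisfies the same inequality as a Gromov product based at $p$, and sums a series. This replaces the logarithmic estimates and the extremal argument of \cite[Section 4]{Si1}. Sparseness survives concatenation, so nothing ever has to be straightened into a quasi-geodesic. It also holds for geodesics of the Bowditch and coned-off spaces, so that a single argument proves both spaces hyperbolic. The proof in \cite{Si1} also uses the hyperbolic guessing criterion and the results on projections of \cite{Si2}, which rest on the work on asymptotic cones in \cite{DS,Dr}. We use only textbook facts on hyperbolic spaces.

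The mechanism behind Lemma \ref{key} is known for groups. Frink's chain inequality \cite{Fr} and Karlsson's summation argument \cite{Ka} underlie Gerasimov's Floyd map theorem and his generalized Karlsson lemma \cite{Ge}, see also \cite{GP}. Our contribution is to apply it to guessed sets and to sequences with jumps, and to derive the metric theorem from it. The properties of projections that we establish along the way are versions of those in \cite{Si2}. The Rips condition in Proposition \ref{rh2} is a metric version of \cite[Theorem 3.26]{Os}. Section \ref{sec:rh0} follows the outline of \cite[Section 5]{Si1}, with fewer cases.

\section{Main definition of relative hyperbolicity}\label{sec:def}

\begin{conv}
Throughout, $(X,d)$ is a geodesic space and $\calP$ is an indexed family of nonempty subsets, whose members are denoted $P,Q$. We write $N_r$ for closed $r$-neighborhoods in $X$ and $[x,y]$ for a geodesic. A quantity is \emph{bounded} if it has a bound that does not depend on the points, paths and members of $\calP$ under consideration.

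For length spaces, hyperbolicity means the four-point condition. We use that it is invariant under quasi-isometries, with control of the constants, and that for geodesic spaces it is equivalent to thinness of triangles \cite[III.H.1]{BH}. If triangles are $\delta$-thin then geodesic $n$-gons are $(n-2)\delta$-thin.
\end{conv}

A \emph{$C$-almost-geodesic} is a continuous path $\gamma\colon[0,l]\to X$ satisfying $\bigl|d(\gamma(s),\gamma(t))-|s-t|\bigr|\le C$. Points on paths are always taken together with their parameter. If $p$ lies between $u$ and $v$ on $\gamma$ then
\begin{equation}\label{between}
d(u,p)\le d(u,v)+2C.
\end{equation}
The \emph{entrance} and \emph{exit points} of $\gamma$ in $N_\mu(P)$ are its first and last points in this set. When $\mu$ is understood, $\ell_P(\gamma)$ denotes the distance between them, or $0$ if $\gamma$ misses $N_\mu(P)$.

\begin{defn}[\cite{Dr,Si1}]
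The space $X$ is \emph{hyperbolic relative to} $\calP$ if the following hold.
\begin{itemize}
\item[$(\alpha_1)$] For each $k$, the diameters of the sets $N_k(P)\cap N_k(Q)$, $P\ne Q$, are bounded.
\item[$(\alpha_2)$] There are $\epsilon\in(0,1/2)$ and $M$ such that every geodesic $[x,y]$ with $x,y\in N_{\epsilon d(x,y)}(P)$ meets $N_M(P)$.
\item[$(*)$] For each $C\ge0$ there are $\sigma,\delta$ such that every cyclically oriented triangle of $C$-almost-geodesics is of one of two kinds. Either some ball of radius $\sigma$ meets the three sides, or some $N_\sigma(P)$ meets the three sides and the exit point of each side is within $\delta$ of the entrance point of the next.
\end{itemize}
Condition (RH0) consists of $(\alpha_1)$, $(\alpha_2)$ and the case $C=0$ of $(*)$.
\end{defn}

Fix maps $\pi_P\colon X\to P$ that are the identity on $P$ and satisfy $d(x,\pi_P(x))\le d(x,P)+1$. Put $d_P(x,y)=d(\pi_P(x),\pi_P(y))$. By the triangle inequality,
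\begin{equation}\label{toward}
d(u,\pi_P(x))\le d(u,P)+1\qquad\text{for all }u\in[x,\pi_P(x)].
\end{equation}
We record two elementary lemmas. In both, $C\geq 0$ is fixed and $(\alpha_1)$ is assumed.

\begin{lemma}\label{qconv}
Suppose that there is $M$ such that, for each $k$ and some $K=K(k)$, every $C$-almost-geodesic whose endpoints are in $N_k(P)$ and at least $K$ apart meets $N_M(P)$. Then for each $k$ there are $k^+\ge k$ and $B(k)>0$ such that $C$-almost-geodesics with endpoints in $N_k(P)$ lie in $N_{k^+}(P)$, and
$$\diam\bigl(N_{k^+}(P)\cap N_{k^+}(Q)\bigr)<B(k)\qquad\text{for }P\ne Q.$$
\end{lemma}

\begin{proof}
We may assume $k>M$. The closure of a maximal subpath outside $N_k(P)$ misses $N_M(P)$, so its endpoints are less than $K$ apart. By \eqref{between} we can take $k^+=k+K+2C$. Then $(\alpha_1)$ provides $B(k)$.
\end{proof}

\begin{lemma}\label{entrance}
Suppose that there is $r$ such that $d_P(x,y)\le r$ whenever some $C$-almost-geodesic from $x$ to $y$ stays at distance at least $r$ from $P$. Then Lemma \ref{qconv} applies. Moreover, let $\mu\ge r$, put $E=\mu+r+1$, and let $\gamma$ be a $C$-almost-geodesic from $x$ to $y$. Its entrance and exit points in $N_\mu(P)$, if any, are within $E$ of $\pi_P(x)$ and $\pi_P(y)$ respectively, and
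\begin{equation}\label{elld}
|\ell_P(\gamma)-d_P(x,y)|\le2E.
\end{equation}
\end{lemma}

\begin{proof}
In Lemma \ref{qconv} take $M=r$ and $K=r+2k+3$. If $a$ is the entrance point, then either $a=x$ or the subpath from $x$ to $a$ stays at distance at least $\mu$ from $P$. So $d_P(x,a)\le r$ and $d(a,\pi_P(x))\le E$. The exit point is symmetric. This gives \eqref{elld} if $\gamma$ meets $N_\mu(P)$, and otherwise $d_P(x,y)\le r$.
\end{proof}

\section{The characterizations}\label{sec:char}

We recall the three remaining conditions from \cite{Si1}. For the first two, fix $\kappa>0$ and choose in each $P$ a \emph{net} $V_P$, that is, a maximal subset whose points are at least $\kappa$ apart.

\begin{defn}
Fix $\lambda>0$. The \emph{approximation graph} $\Gamma_P$ has vertex set $V_P$ and an edge of length $\lambda$ between $u$ and $v$ whenever $0<d(u,v)\le\lambda$. It is required to be connected. The \emph{horoball} $\calH(\Gamma_P)$ has vertex set $V_P\times\N$, where $0\in\N$. It has vertical edges of length $1$ from $(v,n)$ to $(v,n+1)$, and a copy of $\Gamma_P$ scaled by $e^{-n}$ on level $n$. Gluing each $V_P\times\{0\}$ to $V_P\subseteq X$ gives a \emph{Bowditch space} $\Bow(X)$. Condition (RH1) holds if some Bowditch space is hyperbolic.

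The graphs $\Gamma_P$ are \emph{uniformly proper} if, for each $s$, the distances $d_{\Gamma_P}(u,v)$ with $u,v\in V_P$ and $d(u,v)\le s$ are bounded.
\end{defn}

\begin{defn}
The \emph{coned-off space} $\hat X$ is obtained from $X$ by joining any two distinct points of each $V_P$ by a segment of length $1$, called a \emph{$P$-component}. A \emph{standard path} is a finite concatenation of components and geodesics of $X$, parametrized by arc length. It is \emph{without backtracking} if it has at most one $P$-component for each $P$.

The \emph{BCP property} says that for each $L$ there is $K$ as follows. Let $\gamma,\gamma'$ be $(L,L)$-quasi-geodesic standard paths without backtracking, whose corresponding endpoints are at $d$-distance at most $1$. Let $\gamma$ have a $P$-component from $u$ to $v$.
\begin{enumerate}
\item If $d(u,v)\ge K$ then $\gamma'$ has a $P$-component.
\item If $\gamma'$ has a $P$-component from $u'$ to $v'$ then $d(u,u'),d(v,v')\le K$.
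\end{enumerate}
Condition (RH2) holds if some coned-off space is hyperbolic and has the BCP property.
\end{defn}

\begin{defn}
Following \cite{Hr}, a point $p$ on a path $\gamma$ is \emph{$(\mu,R)$-deep} if, for some $P$, it lies between two points of $\gamma\cap N_\mu(P)$ that are both farther than $R$ from $p$. The other points are \emph{transient}, and form the set $\trans_{\mu,R}(\gamma)$.

Condition (RH3) holds if $(\alpha_1)$ holds and there are $\mu,R_0$ such that the following are true for every $R\ge R_0$.
\begin{enumerate}[(i)]
\item For each $k$ there is $K$ such that, if $x,y\in N_k(P)$ and $d(x,y)\ge K$, then $\trans_{\mu,R}([x,y])$ lies in $N_K(\{x,y\})$ and meets $N_\mu(P)$.
\item There is $D$ such that, in any geodesic triangle, each transient point of a side is within $D$ of a transient point of another side.
\end{enumerate}
\end{defn}

\begin{lemma}\label{enttrans}
In the setting of Lemma \ref{qconv}, let $R\ge B(\mu)+2C$ and let $\gamma$ be a $C$-almost-geodesic. If $\ell_P(\gamma)\ge B(\mu)$, then the entrance and exit points $a,b$ of $\gamma$ in $N_\mu(P)$ belong to $\trans_{\mu,R}(\gamma)$. Every deep point lies between two such points.
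\end{lemma}

\begin{proof}
Suppose that $x_1,x_2\in N_\mu(Q)$, in this order, show that $a$ is deep. Then $Q\ne P$, because $x_1$ precedes $a$. The subpath from $a$ to the earlier of $b,x_2$ lies in $N_{\mu^+}(P)\cap N_{\mu^+}(Q)$ and has diameter at least $B(\mu)$, a contradiction. The same argument applies to $b$. Finally, if a point is deep on account of $P$, then $\ell_P(\gamma)>R-2C$ by \eqref{between}.
\end{proof}

\section{Guessing geodesics}\label{sec:guess}

A pair $(u,v)$ of points of $X$ is an \emph{$L$-step} if $d(u,v)\le L$ or if $u,v\in N_L(P)$ for some $P$. An \emph{$L$-chain} from $x_0$ to $x_n$ is a sequence $x_0,\dots,x_n$ whose consecutive pairs are $L$-steps. We take $n\geq 1$, repeating a term if necessary. We will often use that if a chain lies in $A\cup A'$, starts in $A$ and ends in $A'$, then one of its steps goes from $A$ to $A'$.

\begin{defn}
A \emph{guessing system} is a family of sets $T(x,y)\subseteq X$, for $x,y\in X$, such that for some $D\ge1$:
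\begin{enumerate}[(G1)]
\item $T(x,y)$ contains a $D$-chain from $x$ to $y$;
\item $T(x,y)\subseteq N_D(\{x,y\})$ if $d(x,y)\le1$ or if $x,y$ lie in a common $P$;
\item $T(x,y)\subseteq N_D(T(x,z)\cup T(z,y))$ for all $x,y,z$;
\item $\calP$ satisfies $(\alpha_1)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{guess}
Let $T$ be a guessing system. Then
\begin{enumerate}[(a)]
\item $X$ is hyperbolic relative to $\calP$;
\item for each $C$ there are $\mu,R_0,A$ such that, for $R\ge R_0$ and every $C$-almost-geodesic $\gamma$ from $x$ to $y$, the Hausdorff distance between $T(x,y)$ and $\trans_{\mu,R}(\gamma)$ is at most $A+R$.
\end{enumerate}
\end{thm}

An $L$-step $(u,v)$ can be broken into boundedly many steps of the kinds in (G2), through points of $N_{L+1}(\{u,v\})$. So (G3) gives a constant $D_L$, depending only on $D$ and $L$, with
\begin{equation}\label{step}
T(u,v)\subseteq N_{D_L}(\{u,v\})\qquad\text{for every $L$-step }(u,v).
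\end{equation}
In particular, $T$ remains a guessing system if the members of $\calP$ are moved by a bounded Hausdorff distance.

\begin{defn}
An $L$-chain $x_0,\dots,x_n$ is \emph{$L$-sparse} if
$$\#\{i: d(p,x_i)\le t\}\le L(t+1)\qquad\text{for all }p\in X,\ t\ge0.$$
\end{defn}

Reversing a chain or passing to a subchain of consecutive terms preserves $L$-sparseness. The concatenation of an $L$-sparse and an $L'$-sparse chain is $(L+L')$-sparse. The \emph{sample} $\gamma(0),\gamma(1),\dots,\gamma(\lfloor l\rfloor),\gamma(l)$ of a $C$-almost-geodesic is $(C+2)$-sparse.

Fix a guessing system $T$ until the end of the proof of Theorem \ref{guess}.

\begin{lemma}\label{key}
There is $K(L)$, depending only on $L$ and $D$, such that $T(x,y)$ lies in the $K(L)$-neighborhood of every $L$-sparse chain from $x$ to $y$.
\end{lemma}

\begin{proof}
Fix $p\in T(x,y)$. Put $\theta=2^{-1/(2D)}$ and $w(u,v)=\theta^{d(p,T(u,v))}$. By (G3),
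$$w(u_0,u_k)\le2\max_{i<k}w(u_i,u_{i+1})\qquad\text{for all }u_0,\dots,u_k\text{ with }1\le k\le3.$$
This implies Frink's inequality: for any sequence $x_0,\dots,x_n$ with $n\ge1$,
$$w(x_0,x_n)\le2S,\qquad\text{where }S=\sum_{i<n}w(x_i,x_{i+1}).$$
Indeed, let $j<n$ be maximal with $\sum_{i<j}w(x_i,x_{i+1})\le S/2$. The sum over $i>j$ is also at most $S/2$. By induction on $n$, each of $w(x_0,x_j)$, $w(x_j,x_{j+1})$, $w(x_{j+1},x_n)$ is at most $S$, where we omit the first if $j=0$ and the last if $j+1=n$. Hence $w(x_0,x_n)\le2S$.

Now let the sequence be an $L$-sparse chain from $x$ to $y$, and let $m_0$ be the integer part of $\min_i d(p,x_i)$. By \eqref{step} and sparseness,
$$1=w(x,y)\le4\theta^{-D_L}\sum_{i}\theta^{d(p,x_i)}\le4\theta^{-D_L}\sum_{m\ge m_0}L(m+2)\theta^m.$$
The right-hand side is the tail of a convergent series, so $m_0$ is bounded.
\end{proof}

\begin{lemma}\label{image}
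For each $L$ there is $r(L)$ such that, if all terms of an $L$-sparse chain from $x$ to $y$ are at distance at least $r(L)$ from $P$, then $d_P(x,y)\le r(L)$.
\end{lemma}

\begin{proof}
Put $s=K(L+4)+D+1$, and suppose that the chain stays at distance at least $s$ from $P$. It suffices to bound $d_P(x,y)$. Let $x'$ and $y'$ be the first points of $[x,\pi_P(x)]$ and $[y,\pi_P(y)]$ at distance $s$ from $P$. Adding the samples of $[x',x]$ and $[y,y']$ gives an $(L+4)$-sparse chain from $x'$ to $y'$ that stays at distance at least $s$ from $P$. By Lemma \ref{key}, $T(x',y')$ misses $N_D(P)$.

On the other hand, $(x',y')$ is an $s$-step. By \eqref{step} and (G1), $T(x',y')$ contains a $D$-step $(u,v)$ with $d(u,x'),d(v,y')\le D_s$. Either $d(u,v)\le D$, or $u,v\in N_D(Q)\cap N_{D_s+s}(P)$ for some $Q\ne P$. So $d(u,v)$ is bounded, by $(\alpha_1)$. Finally, $d_P(x,y)\le d(u,v)+2(D_s+s+1)$ by \eqref{toward}.
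\end{proof}

Applying this to samples, we see that Lemmas \ref{qconv}, \ref{entrance} and \ref{enttrans} are available for every $C$, with $r=r(C+2)$.

\begin{proof}[Proof of Theorem \ref{guess}]
(a) If $x,y\in N_{d(x,y)/3}(P)$ and $[x,y]$ misses $N_{r(2)}(P)$, then $d(x,y)\le\frac23d(x,y)+r(2)+2$, so that $d(x,P)\le r(2)+2$. This proves $(\alpha_2)$.

For $(*)$, fix $C$ and put $K=K(2C+4)$ and $\mu=\max\{K+D,r(C+2)\}$. Consider a triangle of $C$-almost-geodesics $\gamma_{xy},\gamma_{yz},\gamma_{zx}$. By Lemma \ref{key},
$$T(x,y)\subseteq N_K(\gamma_{xy})\cap N_K(\gamma_{zx}\cup\gamma_{yz}).$$
So some $D$-step $(u,v)$ in $T(x,y)$ goes from $N_K(\gamma_{zx})$ to $N_K(\gamma_{yz})$. If $d(u,v)\le D$, the ball $N_\mu(u)$ meets the three sides. Otherwise some $N_\mu(P)$ meets the three sides. By Lemma \ref{entrance}, the exit point of a side and the entrance point of the next are then both within $E$ of the projection of their common vertex. Thus $(*)$ holds with $\sigma=\mu$ and $\delta=2E$.

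(b) Keep $K$ and $\mu$, and put $R_0=B(\mu)+2C$. Let $p\in\gamma$ be transient. As $T(x,y)\subseteq N_K(\gamma)$, some $D$-step $(u,v)$ in $T(x,y)$ has $u,v$ within $K$ of points $u',v'\in\gamma$ with $p$ between them. If $d(u,v)\le D$ then $d(p,u')\le2K+D+2C$. Otherwise $u',v'$ lie in some $N_\mu(P)$, so one of them is within $R$ of $p$. In both cases $d(p,T(x,y))\le R+3K+D+2C$.

Conversely, let $q\in T(x,y)$, and take $p\in\gamma$ within $K$ of $q$. We may assume that $p$ is deep. By Lemma \ref{enttrans}, it lies between transient points $a,b$ of some $N_\mu(P)$. Sample $\gamma$ up to $a$, step to $b$, and sample the rest of $\gamma$. By Lemma \ref{key} applied to this chain, $q$ is at bounded distance from a point $p'\in\gamma$ that is not strictly between $a$ and $b$. One of $a,b$ lies between $p$ and $p'$, and it is at bounded distance from $q$ by \eqref{between}. The bound does not depend on $R$.
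\end{proof}

\begin{rem}\label{gaps}
Let $\eta$ be a path from $x$ to $y$, and let $\{x,y\}\subseteq T\subseteq\eta$. Suppose that each subpath missing $T$ has both endpoints in a common $N_k(P)$. Then $T$ contains a $(k+2)$-chain from $x$ to $y$. To find one, cut $\eta$ into finitely many subpaths of diameter at most $1$, and pick a point of $T$ in each subpath that has one.

It follows that Theorem \ref{guess} contains \cite[Theorem 4.2]{Si1}. In the notation used there, put $T(x,y)=\mathit{trans}(x,y)\cup\{x,y\}$. Hypotheses (4), (3) and (5) give (G1), (G3) and (G4). Hypotheses (1) and (6) give (G2), after subdividing $[x,y]$ when $x,y\in P$ are too close for (6) to apply. The subpath hypothesis (2) is needed only to know that $x$ and $y$ are close to $\mathit{trans}(x,y)$.
\end{rem}

\begin{prop}[Characterization (RH3)]\label{rh3}
If (RH3) holds then there is a guessing system.
\end{prop}

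\begin{proof}
By (i), Lemma \ref{qconv} applies to geodesics. Fix $R\ge\max\{R_0,B(\mu)\}$, choose a geodesic for each pair of points, and put $T(x,y)=\trans_{\mu,R}([x,y])$. This set contains $x$ and $y$. By Lemma \ref{enttrans}, a subsegment missing it lies between two points of some $N_\mu(P)$, hence in $N_{\mu^+}(P)$. So Remark \ref{gaps} gives (G1). Conditions (G2) and (G3) follow from (i) and (ii).
\end{proof}

\section{Horoballs and cones}\label{sec:graphs}

Fix the nets $V_P$. Replacing each $P$ by $V_P$ does not affect guessing systems, so in this section we assume $P=V_P$.

The spaces $\hat X$ and $\Bow(X)$ need not be geodesic, and we replace them by graphs with edges of length $1$. Take $X$ as a vertex set, and join distinct points at distance at most $1$ by an \emph{$X$-edge}. Along each $P$ attach a connected graph $H_P$ whose vertex set contains $P$, and call its edges \emph{$P$-edges}. The resulting graph $G$ satisfies $d_G\le d+1$ on $X$. We need two cases.
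\begin{itemize}
\item In the \emph{coned-off graph}, $H_P$ is the complete graph on $P$.
\item In the \emph{cusped graph}, modelled on \cite{GM}, $H_P$ has the vertices and vertical edges of $\calH(\Gamma_P)$, and an edge from $(u,n)$ to $(v,n)$ whenever $0<d_{\Gamma_P}(u,v)\le\lambda e^n$.
\end{itemize}
These graphs are quasi-isometric to $\hat X$ and $\Bow(X)$ respectively. Indeed, the inclusions of their vertex sets are Lipschitz and coarsely onto. Conversely, a path of length $l$ between vertices crosses at most $l$ components or vertical edges. These cut it into at most $l+1$ stretches, each on a fixed level (with $X$ on level $0$), and a stretch of length $t$ can be replaced by at most $\max\{1,2/\lambda\}t+1$ edges of $G$. In the same way, in the cusped case $H_P$ is uniformly quasi-isometric to $\calH(\Gamma_P)$.

In both cases the $H_P$ are uniformly hyperbolic. For horoballs this is well known \cite{GM}, and we recall the computation, compare \cite{BS,MaS}. For vertices $z_i=(u_i,n_i)$ of $\calH(\Gamma_P)$ put $\rho_{ij}=\max\{d_{\Gamma_P}(u_i,u_j),e^{n_i},e^{n_j}\}$. The distance from $z_i$ to $z_j$ is
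$$\min_{n\ge n_i,n_j}\bigl(2n+e^{-n}d_{\Gamma_P}(u_i,u_j)\bigr)-n_i-n_j,$$
which is within $3$ of $2\log\rho_{ij}-n_i-n_j$. If, say, $\rho_{13}$ is the least of $\rho_{13},\rho_{14},\rho_{23},\rho_{24}$, then the triangle inequality for $\rho$ gives $\rho_{12}\rho_{34}\le4\rho_{23}\rho_{14}$. Taking logarithms gives the four-point condition.

The \emph{trace} of a path in $G$ is the sequence of its vertices that lie in $X$. It is a $1$-chain. The trace of a concatenation of $m$ geodesics is $2m$-sparse, since a ball of radius $t$ in $X$ has $d_G$-diameter at most $2t+1$.

\begin{lemma}\label{trace}
Suppose that there is a guessing system. Then $d_P(x,y)$ is bounded if $d(x,y)\le1$ or if $x,y\in Q\ne P$. More generally, it is bounded in terms of $L$ and $m$ if $x,y\in X$ are joined by a path in $G$ without $P$-edges whose trace is $L$-sparse and has at most $m$ terms in $N_{r(L)}(P)$.
\end{lemma}

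\begin{proof}
For the first assertion take $\mu=r(2)$. Then $\ell_P([x,y])\le\max\{1,B(\mu)\}$ by Lemma \ref{qconv}, and \eqref{elld} applies. For the second, at most $2m$ steps of the trace have an end in $N_{r(L)}(P)$, and the first assertion applies to each of them. The other steps form at most $m+1$ subchains, to which Lemma \ref{image} applies.
\end{proof}

\begin{prop}\label{hyp}
Suppose that there is a guessing system, that the $H_P$ are uniformly hyperbolic, and that $d_{H_P}(u,v)$ is bounded in terms of an upper bound for $d(u,v)$, for $u,v\in P$. Then $G$ is hyperbolic.
\end{prop}

\begin{proof}
Put $r=r(8)$, and choose a geodesic $[u,v]_P$ of $H_P$ for all $u,v\in H_P$.

\smallskip
{\bf Claim:} If a concatenation $\beta$ of at most four geodesics of $G$ joins vertices $u,v$ of $H_P$, then $[u,v]_P$ lies in a bounded $d_G$-neighborhood of $\beta$.
\smallskip

List the vertices of $\beta$ that lie in $H_P\cup N_r(P)$, and apply $\pi_P$ to those in $X$. This moves them by at most $r+2$ in $G$. Two consecutive listed vertices are either joined by a $P$-edge, or bound a subpath to which Lemma \ref{trace} applies with $m=2$. So consecutive terms of the new sequence are at bounded distance in $H_P$. A ball of radius $t$ in $H_P$ contains at most $4(2(t+r+2)+1)$ of its terms. Thus the sequence is an $L$-sparse chain in the space $H_P$ with the empty collection of subsets, with $L$ bounded. The chosen geodesics are a guessing system in this space, so Lemma \ref{key} proves the Claim.

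\smallskip
Now fix vertices $x,y$ of $G$, and let $\beta$ be any concatenation of at most two geodesics from $x$ to $y$. We construct a path $\eta$ from $x$ to $y$, independent of $\beta$, that lies in a bounded neighborhood of $\beta$. If $x,y$ are in a common $H_P$ we take $[x,y]_P$, so assume that they are not.

Put $\bar y=y$ if $y\in X$, and let $\bar y$ be any point of $Q$ if $y\in H_Q\setminus X$. Put $a=x$ if $x\in X$, and $a=\pi_P(\bar y)$ if $x\in H_P\setminus X$. Then $a$ is at bounded $d$-distance from the trace of $\beta$. To see this in the second case, let $w$ be the last vertex of $\beta$ in $N_r(P)$, and let $w'$ be its last vertex in $X$. Lemma \ref{trace} bounds $d_P(w,w')$. It also bounds $d_P(w',\bar y)$, as $w'$ and $\bar y$ are equal or lie in $Q\ne P$. So $d(w,a)$ is bounded.

Define $b$ in the same way, exchanging $x$ and $y$. Adding $a$ and $b$ to a subchain of the trace, possibly reversed, gives a sparse chain from $a$ to $b$ with bounded constant. By Lemma \ref{key}, $T(a,b)$ lies in a bounded neighborhood of $\beta$. Take a $D$-chain from $a$ to $b$ in $T(a,b)$, and add $x$ and $y$ at its ends. In the metric $d_G$, two consecutive terms are within $D+2$ either of each other or of vertices $u,v$ of a common $H_P$. Join them by a geodesic in the first case. In the second, join them by $[u,v]_P$ and two geodesics of length at most $D+2$. The Claim applies to $[u,v]_P$, because a subpath of $\beta$ extended by two geodesics of bounded length joins $u$ to $v$. So the resulting path $\eta$ lies within a bounded distance $K$ of every $\beta$.

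In particular $\eta$ lies within $K$ of any geodesic $[x,y]$ of $G$. For a vertex $p\in[x,y]$, some point of $\eta$ is therefore within $K$ of both $[x,p]$ and $[p,y]$, and so within $3K$ of $p$. Hence $p$ is within $4K$ of $[x,z]\cup[z,y]$ for every vertex $z$.
\end{proof}

\begin{prop}[Characterization (RH1)]\label{rh1}
A Bowditch space is hyperbolic if and only if there is a guessing system and the graphs $\Gamma_P$ are uniformly proper. If there is a guessing system, then the $\Gamma_P$ are connected and uniformly proper for all large $\lambda$.
\end{prop}

\begin{proof}
$\Leftarrow$: Apply Proposition \ref{hyp} to the cusped graph. For the last assertion, Lemma \ref{qconv} gives $M$ with $[u,v]\subseteq N_M(P)$ for all $u,v\in P$. If $\lambda\ge2M+3$, then projecting the sample of $[u,v]$ to $P$ shows that $d_{\Gamma_P}(u,v)\le\lambda(d(u,v)+1)$.

$\Rightarrow$: Let triangles in the cusped graph $G$ be $\delta$-thin, with $\delta\in\N$. Let $h_P$ be the level function on $H_P$, extended by $0$ to $G$. It is $1$-Lipschitz, so vertical segments are geodesics. A path of length $l$ with endpoints in $X$ stays on levels at most $l$, so its endpoints are at $d$-distance at most $l\max\{1,\lambda e^l\}$. Thus, on $X$, a bound for $d_G$ gives a bound for $d$.

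We claim that if $x,y\in N_s(P)$ and $q$ is a vertex on a geodesic of $G$ from $x$ to $y$, then
\begin{equation}\label{vertical}
d_G(q,\{x,y\})\le h_P(q)+3t,\qquad\text{where }t=4\delta+s+2.
\end{equation}
Put $u=\pi_P(x)$ and $v=\pi_P(y)$. As $\Gamma_P$ is connected, $(u,N)$ and $(v,N)$ are equal or adjacent for large $N$. The hexagon $x,u,(u,N),(v,N),v,y$ shows that $q$ is within $t$ of some $(u,j)$ or $(v,j)$. Then $j\le h_P(q)+t$, and \eqref{vertical} follows.

Let $T(x,y)$ be the trace of a geodesic of $G$ from $x$ to $y$. Then (G1) is clear, and (G2) follows from \eqref{vertical}. If $x,y\in N_s(P)\cap N_s(Q)$ with $P\ne Q$, then $h_P$ or $h_Q$ vanishes at a middle vertex of the geodesic. So \eqref{vertical} bounds $d_G(x,y)$, which gives (G4). For (G3), a point $p\in T(x,y)$ is within $\delta$ of a vertex $q$ on another side of the triangle. If $q\notin X$, then $q$ lies between two consecutive terms $u,v\in P$ of the trace of that side, for some $P$. Since $h_P(q)\le\delta$, \eqref{vertical} bounds the distance from $p$ to $\{u,v\}$.

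Finally, let $u,v\in P$ with $d_G(u,v)\le s\in\N$, and put $n=s+2\delta+1$. In the quadrilateral $u,(u,N),(v,N),v$ with $N$ large, the vertex $(u,n)$ is farther than $2\delta$ from the top and bottom sides. So a path of length at most $2\delta$ joins it to some $(v,j)$. This path stays in $H_P$, on levels at most $n+2\delta$. Hence $d_{\Gamma_P}(u,v)\le2\delta\lambda e^{n+2\delta}$, and the $\Gamma_P$ are uniformly proper.
\end{proof}

\begin{rem}\label{comb}
Uniform properness is not automatic. Let $X=\R^2$ and let $\calP$ consist of the single set $P=(\Z\times2\Z)\cup(\{0\}\times\Z)$. Since $N_2(P)=X$, the space $X$ is hyperbolic relative to $\calP$. For $\kappa=\lambda=1$ the graph $\Gamma_P$ is a connected comb, in which $(n,0)$ and $(n,2)$ are at distance $2|n|+2$. By Proposition \ref{rh1}, this Bowditch space is not hyperbolic.
\end{rem}

\begin{prop}[Characterization (RH2)]\label{rh2}
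A coned-off space is hyperbolic and has the BCP property if and only if there is a guessing system.
\end{prop}

\begin{proof}
Let $G$ be the coned-off graph.

$\Leftarrow$: Hyperbolicity follows from Proposition \ref{hyp}. On an $(L,L)$-quasi-geodesic standard path, mark the endpoints, the ends of the components, and the points of $X$ reached at integer times. The marked points form a path in $G$ whose $P$-edges are the $P$-components. A set of diameter $t$ in $\hat X$ contains at most $L'(t+1)$ of them, where $L'$ depends only on $L$. So the trace is $2L'$-sparse, and it has boundedly many terms in $N_{r(2L')}(P)$, a set of bounded diameter in $\hat X$. By Lemma \ref{trace} there is $K$ such that $d_P(x,y)\le K$ whenever $d(x,y)\le1$, and whenever $x,y$ are the ends of such a path without $P$-components.

Now let $\gamma,\gamma',u,v$ be as in the BCP property, with $\gamma'$ going from $x'$ to $y'$. The parts of $\gamma$ before $u$ and after $v$ have no $P$-components. So $u$ and $v$ are within $2K$ of $\pi_P(x')$ and $\pi_P(y')$. If $\gamma'$ has no $P$-component, then $d(u,v)\le5K$. If it has one from $u'$ to $v'$, then $d(u,u'),d(v,v')\le3K$.

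$\Rightarrow$: Let triangles in $G$ be $\delta$-thin, with $\delta\in\N$. A \emph{detour} is a path in $G$ that joins two points $u,v$ of some $P$ and has no $P$-edges.

\smallskip
{\bf Claim 1:} If there is a detour of length at most $n$ from $u$ to $v$, then $d(u,v)$ is bounded in terms of $n$.
\smallskip

We may assume $u\neq v$. A shortest detour has at most one $Q$-edge for each $Q$. So it gives a standard path without backtracking of length at most $n$, which is an $(n,n)$-quasi-geodesic. Apply part (1) of the BCP property to this path and the $P$-component from $u$ to $v$.

\smallskip
{\bf Claim 2:} There is $K\ge1$ such that $d(u,v)\le K$ whenever some detour from $u$ to $v$ is a concatenation of at most five geodesics.
\smallskip

Consider the closed ball of radius $t=4\delta+2$ about $u$ in $G$. On each of the geodesics that meets it, keep the part between its first and last vertices in the ball. What remains of the detour consists of at most four subpaths, which have their ends in the ball and stay at distance at least $t$ from $u$. Replace each of them by a geodesic. As hexagons are $4\delta$-thin, these geodesics stay at distance at least $2$ from $u$, so they have no $P$-edges. We obtain a detour of length at most $18t$, and Claim 1 applies.

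\smallskip
Let $T(x,y)$ be the vertex set of a geodesic $[x,y]$ of $G$. Conditions (G1) and (G2) are clear. If $x,y\in N_k(P)\cap N_k(Q)$ with $P\neq Q$, then $\pi_P(x)$ and $\pi_P(y)$ are joined by boundedly many $X$-edges and at most one $Q$-edge. So Claim 1 gives (G4).

For (G3), let $p\in T(x,y)$ and $\beta=[x,z]\cup[z,y]$. Take a geodesic $\alpha$ of length at most $\delta$ from $p$ to a vertex $q\in\beta$. If the ends of every edge of $\alpha$ are at $d$-distance at most $K$, then $d(p,q)\le\delta K$. Otherwise, let $(u,v)$ be the first edge with $d(u,v)>K$, so that $d(p,u)\le\delta K$. It is a $P$-edge for some $P$. A geodesic has at most one $P$-edge, so by symmetry we may assume that $[p,x]\subseteq[x,y]$ has none. Travel from $u$ back along $\alpha$ to $p$, then along $[p,x]$, then along $\beta$ to $q$, and then back along $\alpha$ to $v$. By Claim 2 this path has a $P$-edge, and such an edge can only be on $\beta$. Let $w\in\beta$ be the initial vertex of the first one. The part from $u$ to $w$ is a detour, so $d(u,w)\le K$ by Claim 2. Hence $d(p,w)\le(\delta+1)K$.
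\end{proof}

\section{Geodesic triangles are enough}\label{sec:rh0}

One implication remains.

\begin{prop}[Characterization (RH0)]\label{rh0}
(RH0) implies (RH3).
\end{prop}

Assume (RH0). By $(\alpha_2)$, Lemma \ref{qconv} applies to geodesics. Enlarging $\delta$ so that $\delta\ge2\sigma$, we can treat the two kinds of triangles in $(*)$ together. Each side $[x,y]$ of a geodesic triangle $xyz$ contains a \emph{middle segment} $[x_y,y_x]$, with $x_y$ the end nearer to $x$, such that
$$d(x_y,x_z),\ d(y_x,y_z),\ d(z_x,z_y)\le\delta.$$
Either the three middle segments are points, or their ends all lie in a single $N_\delta(Q)$. In the latter case we call $Q$ \emph{central}.

\begin{lemma}\label{gate}
For each $k$ there is $F(k)$ as follows. Let $z=\pi_P(y)$, and suppose that some geodesic $[z,x]$ contains a point $w\in N_k(P)$ with $d(z,w)\ge F(k)$. Then every geodesic $[x,y]$ passes within $F(k)$ of $z$.
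\end{lemma}

\begin{proof}
We may assume $k\ge\delta$. Put $t=k^++2\delta+1$ and $F(k)=t+B(k)+\delta$, and consider a triangle $xyz$ with the given sides. If $P$ is central, then $d(y_x,z)\le\delta+d(y_z,z)\le2\delta+1$ by \eqref{toward}. So assume that it is not.

By \eqref{toward} applied to $z_y$, we have $d(z,u)\le d(u,P)+2\delta+1$ for $u=z_x$, and hence for every $u\in[z,z_x]$. Since $[z,w]\subseteq N_{k^+}(P)$ and $d(z,w)>t$, it follows that $z_x\in[z,w]$ and $d(z,z_x)\le t$. The middle segment $[z_x,x_z]$ is a point or lies in $N_{k^+}(Q)$ with $Q\ne P$. So its overlap with $[z_x,w]$ is shorter than $B(k)$. As $d(z_x,w)\ge B(k)$, this forces $d(z_x,x_z)<B(k)$. Therefore $d(z,x_y)\le F(k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rh0}]
Put $F_0=F(0)$ and $F_1=F(F_0)$, and suppose that $d_P(x,y)\ge F_0+F_1$. Apply Lemma \ref{gate} to the geodesic $[\pi_P(x),\pi_P(y)]$. It shows that $[\pi_P(y),x]$ contains a point $w$ within $F_0$ of $\pi_P(x)$. Then $d(\pi_P(y),w)\ge F_1$, and a second application shows that every $[x,y]$ meets $N_{F_1}(P)$. So Lemma \ref{entrance} applies to geodesics, with $r=F_0+F_1+1$.

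Put $\mu=\max\{r,\delta\}$ and $R_0=B(\mu)$. Let $E$ be as in Lemma \ref{entrance}, and fix $R\ge R_0$.

(i) Let $x,y\in N_k(P)$ with $d(x,y)\ge K=R+2E+2k+2$. Then $\ell_P([x,y])\ge R$ by \eqref{elld}. So the entrance and exit points $a,b$ in $N_\mu(P)$ exist, and they are transient by Lemma \ref{enttrans}. They are within $E+k+1$ of $x$ and $y$, and any transient point between them is within $R$ of one of them.

(ii) Let $p$ be a transient point on the side $[x,y]$ of a triangle $xyz$. For every $P$ and every $y'\in[p,y]$, one of $\ell_P([x,p])$, $\ell_P([p,y'])$ is at most $R$. Hence
\begin{equation}\label{shallow}
\min\{d_P(x,p),d_P(p,y')\}\le R+2E.
\end{equation}

{\bf Step (I).} We show that $p$ is at bounded distance from $[x,z]\cup[z,y]$. If $p$ is in the middle segment, then it is within $R$ of one of its ends, and we are done. So, by symmetry, let $p\in[x,x_y]$. Put $w=x_z$, and consider a triangle $xpw$ whose sides $[x,p]$ and $[x,w]$ lie on the original triangle. As $d(x_y,w)\le\delta$, we have
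$$d(x,p)+d(p,w)-2\delta\le d(x,w)\le d(x,p_x)+\delta+d(p_w,w).$$
So $p_x$ and $p_w$ are within $3\delta$ of $p$. The other ends of the middle segments at $p_x$ and $p_w$ are within $\delta$ of $[x,w]$, so it suffices to bound the length of one of these two segments. We may assume that some $Q$ is central. By \eqref{elld} we have $d_Q(x_y,w)\le\delta+2E$. Then \eqref{shallow} with $y'=x_y$, together with \eqref{elld}, shows that one of $\ell_Q([x,p])$, $\ell_Q([p,w])$ is at most $R+\delta+6E$, as required.

{\bf Step (II).} By symmetry, let $p$ be at bounded distance from $q\in[x,z]$. We may assume that $q$ is deep. By Lemma \ref{enttrans} it lies between the entrance and exit points $a,b$ of $[x,z]$ in some $N_\mu(P)$, and these are transient. Since $q\in N_{\mu^+}(P)$, the distance $d(p,\pi_P(p))$ is bounded. By \eqref{shallow}, $p$ is at bounded distance from $\pi_P(x)$ or from $\pi_P(y)$. It remains to see that both points are close to transient points of $[x,z]$ or $[z,y]$.

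The point $\pi_P(x)$ is within $E$ of $a$. If $\ell_P([z,y])\ge R$, then the exit point of $[z,y]$ is transient and within $E$ of $\pi_P(y)$. Otherwise $d_P(z,y)\le R+2E$, and $\pi_P(y)$ is within $R+3E$ of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Relative hyperbolicity implies (RH0) by definition, and (RH0) implies (RH3) by Proposition \ref{rh0}. Condition (RH3) gives a guessing system by Proposition \ref{rh3}, and a guessing system gives relative hyperbolicity by Theorem \ref{guess}. So these four conditions are equivalent. The assertions about (RH1), (RH2) and the choices involved in them are now Propositions \ref{rh1} and \ref{rh2}.
\end{proof}

\end{document}
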